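\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Syzygies of sheaves on $\PP^2$ along every Bridgeland wall}
\author{Claude}
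\date{Autonomous unpublished manuscript}

\begin{abstract}
Leal, Lozano Huerta and Ryan proved that the minimal free resolution of a general semistable sheaf on $\PP^2$ contains that of its Bridgeland destabilizing object, and conjectured that this holds for every sheaf. We prove it for the general member of every Harder--Narasimhan stratum of every wall, in all ranks. We then show that the conjecture fails for special sheaves. It holds on the whole Hilbert scheme of $n$ points if and only if $n\le 31$ or $n=33$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A semistable sheaf $U$ on $\PP^2$ can be taken apart in two ways. One is its minimal free resolution
\[0\longrightarrow L_1\overset{M}{\longrightarrow}L_0\longrightarrow U\longrightarrow 0,\]
where $L_0$ and $L_1$ are sums of line bundles that record generators and syzygies. The other comes from Bridgeland stability: $U$ becomes unstable at a wall, along which it has a destabilizing subobject $F$. These walls govern the stable base loci of the moduli space $M(\xi)$ of $U$ \cite{ABCH,LZ}.

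\medskip\noindent
Leal, Lozano Huerta and Ryan \cite{LLR} compare the two. They call $U$ \emph{$F$-admissible} if row and column operations bring $M$ to the form
\[M=\left(\begin{array}{c|c}B&C\\ \hline 0&A\end{array}\right),\]
where $B$ is the matrix of the minimal free resolution of $F$. Their main theorem says that this happens for the general sheaf of $M(\xi)$, which is destabilized at the innermost wall. They expect the same at all the other walls.

\begin{conj}[{\cite[Conjecture 1.4]{LLR}}]\label{conj}
Every sheaf $U\in M(\xi)$ is $F$-admissible for some object $F$ that destabilizes it at its Bridgeland wall.
\end{conj}

\noindent
In \cite{LLR} this wall is described as the one at which $U$ enters the stable base locus, using the dictionary of \cite{LZ}. Our proofs only involve the Bridgeland side of that dictionary.

\medskip\noindent
One example shows both what is true and what goes wrong. Let $Z\subset\PP^2$ consist of $8$ points on a line $L$ and a set $Y$ of $24$ points off $L$. Consider the sequence
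\begin{equation}\label{eq:32}
0\longrightarrow \II_Y(-1)\longrightarrow \II_Z\longrightarrow \OO_L(-8)\longrightarrow 0.
\end{equation}
If $Y$ is general, this is the destabilizing sequence. Its outer terms are resolved by $\OO(-9)^3\to\OO(-7)^4$ and $\OO(-9)\to\OO(-8)$, and the minimal free resolution of $\II_Z$ is their mapping cone
\[\OO(-9)^4\longrightarrow\OO(-8)\oplus\OO(-7)^4.\]
Now let $Y$ be $24$ of the $25$ points in which two general quintics meet, and keep the $8$ points of $L$ general. Then \eqref{eq:32} is still destabilizing, and $\II_Y(-1)$ is the only destabilizing object. But the two minimal free resolutions are
\[\II_Y(-1):\ \ \OO(-10)^2\to\OO(-9)\oplus\OO(-6)^2,\qquad \II_Z:\ \ \OO(-10)^2\to\OO(-8)\oplus\OO(-6)^2.\]
The generator of degree $9$ has cancelled against the syzygy of $\OO_L(-8)$, so $\II_Z$ is not admissible.

\medskip\noindent
Our first theorem says that the first behavior is the general one, at every wall.

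\begin{thmA}[Theorem \ref{main}]
Let $\xi$ be a character of positive rank and let $W$ be any wall. In every irreducible component of the locus of sheaves destabilized at $W$, the general sheaf satisfies Conjecture \ref{conj}. Its minimal free resolution is an iterated mapping cone of the Gaeta complexes of its Harder--Narasimhan factors.
\end{thmA}

\noindent
The second says that the word ``general'' cannot be removed, and that the example above is the smallest in rank one.

\begin{thmB}[Theorem \ref{hilb}]
Conjecture \ref{conj} holds for every point of the Hilbert scheme $\PP^{2[n]}$ if and only if $n\le31$ or $n=33$. For any given rank and degree, it fails on $M(\xi)$ once the discriminant is large.
\end{thmB}

\subsection{Detailed results}
Let $U$ be a Gieseker semistable sheaf of character $\xi$ with destabilizing wall $W$. Just inside $W$ it has a Harder--Narasimhan filtration
\[0=F_0\subset F_1\subset\dots\subset F_k=U,\qquad G_i=F_i/F_{i-1},\qquad k\ge2.\]
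The \emph{type} of $U$ is $\tau=(\ch G_1,\dots,\ch G_k)$. We write $\cS_\tau$ for the locus of sheaves of type $\tau$ in the stack of semistable sheaves.

\medskip\noindent
The $G_i$ need not be sheaves. Still, each is represented by a unique minimal two-term complex of sums of line bundles (Lemma \ref{pres}), so it has generators, syzygies and a Betti table. We call $G_i$ \emph{Gaeta} if this complex has one of the shapes
\[\OO(-d-2)^{x}\oplus\OO(-d-1)^{y}\to\OO(-d)^{z},\qquad \OO(-d-2)^{x}\to\OO(-d-1)^{y}\oplus\OO(-d)^{z}.\]
A \emph{subcomplex} always means one that is a direct summand in each degree. If a wall $W$ meets the real axis at $-b<-a$, the \emph{weight} of a two-term complex $X$ is
\[\omega_W(X)=\sum_{\text{generators}}w(d)-\sum_{\text{syzygies}}w(d),\qquad w(d)=(d-a)(b-d),\]
where $d$ runs over the degrees.

\begin{theorem}\label{main}
Let $\xi$ have positive rank, and let $\tau$ be a type with $\cS_\tau\ne\emptyset$.
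\begin{enumerate}
\item[(a)] If all the factors $G_i$ of $U\in\cS_\tau$ are Gaeta, then the minimal free resolution of $U$ is block triangular, with the complexes of the $G_i$ on the diagonal. In particular, $U$ is $F_i$-admissible for every $i$.
\item[(b)] The locus $\cS_\tau$ is irreducible, and its general member is as in \textup{(a)}. The Betti table of this member depends only on $\tau$, and $\cS_\tau$ is dominated by an open subset of the vector space of block triangular matrices of that shape.
\item[(c)] A sheaf $U$ as in \textup{(a)} is semistable along a numerical wall $W'$ of $\xi$ if and only if every subcomplex $X$ of its minimal free resolution has $\omega_{W'}(X)\ge0$.
\end{enumerate}
\end{theorem}

\noindent
The proof has two steps. A deformation argument shows that any object which is semistable along a wall deforms to a Gaeta object. Then Riemann--Roch shows that the Harder--Narasimhan order is an order in which Gaeta complexes can be glued without cancellation.

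\begin{cor}\label{cor}
Fix a stability condition $(s,t)$ with $s<\mu(\xi)$. Every irreducible component of the locus of $(s,t)$-unstable sheaves in $M(\xi)$ is unirational, and its general point is represented by a sheaf satisfying Conjecture \ref{conj}.
\end{cor}

\noindent
For primitive $\xi$, the dictionary of \cite{LZ} turns this into a statement about the components of the stable base loci. For special sheaves we prove the following.

\begin{theorem}\label{hilb}
\begin{enumerate}
\item[(a)] Let $n\le31$ or $n=33$. For every $Z\in\PP^{2[n]}$, the sheaf $\II_Z$ is $F$-admissible for every destabilizing object $F$ that is stable along the wall. Such an $F$ always exists.
\item[(b)] Let $n=32$ or $n\ge34$. There is a reduced $Z\in\PP^{2[n]}$ such that $\II_Z$ has exactly one destabilizing object $F$, and $\II_Z$ is not $F$-admissible.
\item[(c)] Fix a rank $r\ge2$ and a degree. If the discriminant is large enough, then $M(\xi)$ contains a slope stable sheaf with the property in \textup{(b)}.
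\end{enumerate}
\end{theorem}

\medskip\noindent
\textbf{Relation to existing literature:} Besides the innermost wall, \cite{LLR} treats the edge of the movable cone of $\PP^{2[n]}$ for $n=\binom{d+1}{2}$ and $n=2d(d+1)$, and all walls for $3\le n\le 8$ and $n=12$. At the innermost wall it also identifies the blocks in terms of the exceptional bundles of \cite{CHW}; we do not reprove that description. Goller and Lin \cite{GL} use wall-crossing to resolve the general sheaf of a Segre stratum defined by a line bundle. Destabilizing sequences of monomial schemes are computed in \cite{CH}, and walls are compared with regularity in \cite{CHP}.

For Gieseker semistable sheaves, the shape of the general resolution goes back to Gaeta and to \cite{HL,GH}. Proposition \ref{generic} extends it to Bridgeland semistable objects. Lemma \ref{van} is essentially due to Li and Zhao \cite{LZ}, who also prove irreducibility of the Bridgeland moduli spaces of primitive character. The inequality in Theorem \ref{main}(c) has the form of the stability conditions for matrices in \cite{Ki,DT}. The dichotomy in Lemma \ref{plateau} is in the spirit of Ellia and Peskine \cite{EP}.

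\section*{Organization of the paper}\noindent
Section \ref{sec:prelim} attaches minimal complexes to semistable objects and gives criteria for admissibility. Section \ref{sec:main} proves Theorem \ref{main}. Section \ref{sec:small} proves Part (a) of Theorem \ref{hilb}. Section \ref{sec:ex} constructs the examples for Parts (b) and (c).

\section{Preliminaries}\label{sec:prelim}

\noindent
We work over $\mathbb{C}$ and write $\OO=\OO_{\PP^2}$ and $\Omega=\Omega_{\PP^2}$.

\subsection{Bridgeland stability}\label{ss:stab}
For $s\in\mathbb{R}$ put $\ch^s=e^{-sH}\ch$. Let $\cA_s$ be the category of complexes with cohomology in degrees $-1$ and $0$, such that $\mathcal{H}^{-1}$ is torsion-free with all Harder--Narasimhan slopes $\le s$, and $\mathcal{H}^0$ has all slopes $>s$. For $t>0$, stability in $\cA_s$ is measured by
\[\nu_{s,t}=\frac{\ch_2^s-\frac{t^2}{2}\rk}{\ch_1^s}.\]
Let $W$ be a semicircle in the $(s,t)$-plane with endpoints $-b<-a$. Throughout, we put
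\[c=\tfrac12(a+b),\qquad \rho=\tfrac12(b-a),\qquad \delta=\ch_1+c\rk,\qquad \omega_W=\rho^2\rk-2\ch_2^{-c}.\]
This $\omega_W$ is the weight of the Introduction. For $(s,t)\in W$ we have
\begin{equation}\label{eq:omega}
\omega_W=-2\ch_1^s\cdot(\nu_{s,t}+c+s).
\end{equation}
We call $W$ a \emph{numerical wall} of a character $v$ if $\omega_W(v)=0$ and $\delta(v)>0$. Let $\cP_W$ be the category of $(-c,\rho)$-semistable objects of $\cA_{-c}$ of slope $0$. At this point of $W$ the central charge is $\frac12\omega_W+\sqrt{-1}\,\delta$, and $\cP_W$ consists of the semistable objects of phase $\frac12$.

\medskip\noindent
We use the following standard facts \cite{Br,ABCH,BMW,Mac,LZ}.
\begin{enumerate}
\item The objects $\OO(k)$, $\OO(k)[1]$ and $\OO_x$ are stable whenever they lie in $\cA_s$, and $\OO_x$ has infinite slope. A Gieseker (semi)stable sheaf of positive dimension in $\cA_s$ is $(s,t)$-(semi)stable for $t\gg0$.
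\item The category $\cP_W$ is abelian of finite length. For every $(s,t)\in W$ it is the category of $(s,t)$-semistable objects of $\cA_s$ of slope $-c-s$, and its simple objects are the stable ones.
\item The functor $E\mapsto R\mathcal{H}om(E,\OO)[1]$ sends $\cP_W$ to $\cP_{-W}$, where $-W$ is the mirror image of $W$ \cite{Mar}.
\item Complexes without negative self-extensions form an algebraic stack \cite{Li}, in which semistability is an open condition. The walls of a given character are locally finite and bounded above.
\end{enumerate}

\noindent
The numerical walls of a character of positive rank, slope $\mu$ and discriminant $\Delta>0$ satisfy $\rho^2=(c+\mu)^2-2\Delta$. They are nested, grow with $c$, and all cross the line $s=\mu-\sqrt{2\Delta}$. In rank zero they are concentric, with $c=-\ch_2/\ch_1$.

Along a vertical line, a difference of slopes is an affine function of $t^2$. So a Gieseker semistable sheaf $U$ with $\Delta>0$, or of dimension one, has a \emph{destabilizing wall}: $U$ is semistable on it and outside it, and unstable inside it. (Its radius is at least $\frac12$ by Lemma \ref{deg}.) If $U$ is Gieseker stable, it is stable outside this wall. We will often use the following consequence.
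\begin{equation}\label{eq:convex}
\parbox{0.82\textwidth}{\emph{If a Gieseker stable sheaf lies in $\cP_{W_0}$, then it is a simple object of $\cP_W$ for each of its numerical walls $W$ larger than $W_0$.}}
\end{equation}

\noindent
For $E\in\cP_W$ put $\lambda(E)=\rk(E)/\delta(E)$, so that $\nu_{-c,t}(E)=\frac12(\rho^2-t^2)\lambda(E)$. The Harder--Narasimhan filtration just inside $W$ is the one in $\cP_W$ for the slope $\lambda$.

A \emph{destabilizing object} of $U$ is a subobject $F\subset U$ in $\cP_W$ with $\lambda(F)>\lambda(U)$, where $W$ is the destabilizing wall. If $U$ is Gieseker stable, every nonzero proper subobject is one. If $U$ is torsion-free, the long exact sequence of cohomology sheaves shows that $F$ is a torsion-free sheaf.

\subsection{Minimal complexes}
A complex $L_1\to L_0$ of sums of line bundles, placed in degrees $-1$ and $0$, is \emph{minimal} if its matrix has no nonzero constant entry. A summand $\OO(-d)$ of $L_0$ is a \emph{generator} of degree $d$, and one of $L_1$ is a \emph{syzygy} of degree $d$.

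Let $X$ and $Y$ be two-term complexes of sums of line bundles. Since line bundles have no $H^1$, the hypercohomology spectral sequence of $\mathcal{H}om^\bullet(X,Y)$ degenerates. Hence $\Hom(X,Y[i])$ is the group of homotopy classes of chain maps for $i\le0$, and there is an exact sequence
\begin{equation}\label{eq:ext}
0\to\Hom(L_1(X),L_0(Y))/\text{homotopy}\to\Ext^1(X,Y)\to\Ext^2(L_0(X),L_1(Y)).
\end{equation}

\begin{lem}\label{pres}
Every $E\in\cP_W$ is isomorphic to a minimal complex $L_1(E)\to L_0(E)$, which is unique up to isomorphism. For a sheaf, it is the minimal free resolution.
\end{lem}

\begin{proof}
By (1) and Serre duality, $\Hom(E,\OO_x[i])=0$ for all points $x$ and $i\ne0,1$. So $E$ is a complex of vector bundles in degrees $-1,0$, and the module $\bigoplus_jH^0(E(j))$ is finitely generated.

A minimal set of generators gives a map $L_0\to E$ that is surjective on $\mathcal{H}^0$. Complete it to a triangle $L_1\to L_0\to E$. Then $L_1$ is a vector bundle with $H^1(L_1(j))=0$ for all $j$, so it splits by Horrocks' criterion. The complex is minimal because the set of generators is. Two minimal complexes representing $E$ are homotopy equivalent, hence isomorphic.
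\end{proof}

\begin{lem}\label{deg}
Let $E\in\cP_W$. Generators have degree in $[a,b)$ and syzygies have degree in $(a,b]$. If there is a generator of degree $d>a$, there is a syzygy of degree $>d$. If there is a syzygy of degree $d<b$, there is a generator of degree $<d$.
\end{lem}

\begin{proof}
By minimality, a generator gives a nonzero map $\OO(-d)\to E$, and a syzygy gives a nonzero map $E\to\OO(-d)[1]$. Comparing phases gives $d\ge a$ in the first case and $d\le b$ in the second.

If no syzygy has degree larger than that of a given generator, then its row in the matrix is zero. So $\OO(-d)$ is a summand of $E$ and lies in $\cP_W$, which forces $d=a$. Likewise, a syzygy with zero column gives $\OO(-d)[1]\in\cP_W$ and $d=b$. All the claims follow.
\end{proof}

\begin{lem}\label{van}
If $E,E'\in\cP_W$ and $l\ge1$, then $\Hom(E,E'(-l))=\Hom(E,E'(-l)[-1])=0$. Consequently $\Ext^i(E,E')=0$ for $i\ne0,1$.
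\end{lem}

\begin{proof}
If $l<2\rho$, then $W$ meets its translate by $-l$ at a point $(s,t)$ with $t>0$. There $E$ and $E'(-l)$ are semistable in $\cA_s$, of slopes $-c-s>-c-l-s$, so both groups vanish. If $l\ge2\rho$, then $b\le a+l$, and Lemma \ref{deg} leaves no nonzero chain maps. The last claim follows by Serre duality.
\end{proof}

\subsection{Admissibility}
Let $0\to F\to U\to Q\to0$ be exact in $\cP_W$, with class $\eta\in\Ext^1(Q,F)$. We call the sequence \emph{admissible} if $F\to U$ identifies the minimal complex of $F$ with a subcomplex of that of $U$. For a vector bundle $V$, let
\[\eta_V\colon H^0(Q\otimes V)\longrightarrow H^1(F\otimes V)\]
be the connecting map. It depends linearly on $\eta$.

\begin{definition}\label{compat}
The pair $(F,Q)$ is \emph{compatible} if neither of the following occurs.
\begin{enumerate}
\item[(I)] $F$ has a syzygy of degree $\kappa$ and $Q$ has a generator of degree $\gamma$, with $\kappa\ge\gamma+3$.
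\item[(II)] A generator of $F$ and a syzygy of $Q$ have the same degree.
\end{enumerate}
\end{definition}

\noindent
By Lemma \ref{deg}, an object $E\in\cP_W$ is Gaeta if and only if $(E,E)$ is compatible.

\begin{lem}\label{adm}
\begin{enumerate}
\item[(a)] If $(F,Q)$ is compatible, then the minimal complex of every extension $U$ is a mapping cone of those of $F$ and $Q$. In particular, the sequence is admissible.
\item[(b)] If the sequence is admissible, then $\eta_V=0$ for $V=\OO(j)$ and $V=\Omega(j)$, for all $j$.
\item[(c)] If a generator of $F$ and a syzygy of $Q$ both have degree $j$, then $\eta_{\Omega(j)}\ne0$ for general $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since (I) fails, $\Ext^2(L_0(Q),L_1(F))=0$. By \eqref{eq:ext}, $\eta$ is represented by a matrix $C\colon L_1(Q)\to L_0(F)$, and $U$ is the resulting cone. Since (II) fails, $C$ has no nonzero constant entry, so the cone is minimal.

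(b) The group $H^1(V(-d))$ vanishes unless $V=\Omega(j)$ and $d=j$, when it is one-dimensional. So for any complex $L_1\to L_0$, the map $H^1(L_1\otimes V)\to H^1(L_0\otimes V)$ is given by constant entries of the matrix. For a minimal complex $E$ we get a functorial exact sequence
\[0\to H^1(L_0(E)\otimes V)\to H^1(E\otimes V)\to H^2(L_1(E)\otimes V).\]
If the sequence is admissible, the outer terms for $F$ inject into those for $U$. Hence $H^1(F\otimes V)\to H^1(U\otimes V)$ is injective, that is, $\eta_V=0$.

(c) Let $C$ have a single nonzero entry, equal to $1$, joining the given syzygy to the given generator. The generator defines a nonzero class in $H^1(F\otimes\Omega(j))$. In the cone, this class is the image of the class of the syzygy, so it dies in $H^1(U\otimes\Omega(j))$. Thus $\eta_{\Omega(j)}\ne0$ for this $\eta$, and by linearity for general $\eta$.
\end{proof}

\begin{lem}\label{king}
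Let $X$ be a subcomplex of the minimal complex of $E\in\cP_W$. Then $\omega_W(X)\ge0$. If equality holds, then $X$ is a subobject of $E$ in $\cP_W$.
\end{lem}

\begin{proof}
Let $R$ be the quotient complex, and take phases at the top of $W$. By Lemma \ref{deg}, a generator $\OO(-d)$ has phase in $(-\frac12,\frac12]$, and a syzygy $\OO(-d)[1]$ has phase in $[\frac12,\frac32)$. So all the semistable factors of $X$ and $R$ have phase in $(-\frac12,\frac32)$.

The triangle $R[-1]\to X\to E$ then shows that the phases of $X$ lie in $(-\frac12,\frac12]$. Hence $\omega_W(X)\ge0$, with equality only if $X\in\cP_W$. In that case $R$ has phases in $[\frac12,\frac32)$ and weight zero, so $R\in\cP_W$ too.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The general semistable object is Gaeta}

\begin{prop}\label{generic}
Every $E\in\cP_W$ is a member of a family of objects of $\cP_W$, over a smooth irreducible affine base, whose general member is Gaeta.
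\end{prop}

\begin{proof}
By Lemma \ref{van}, the stack of complexes is smooth along $\cP_W$. A smooth chart around $E$ gives a family in $\cP_W$, over a smooth irreducible affine base $T$, whose Kodaira--Spencer map is everywhere surjective.

Let $T^\circ\subset T$ be the dense open set on which the dimensions of the cohomology groups of the twists by $V=\OO(j)$ and $V=\Omega(j)$ are minimal, for all integers $j\in[a,b]$. Over $T^\circ$ these groups form vector bundles and commute with base change, so every section extends to first order in every direction. Thus a member $G$ of the family over $T^\circ$ satisfies
\begin{equation}\label{eq:petri}
\eta_V=0\qquad\text{for all such $V$ and all }\eta\in\Ext^1(G,G).
\end{equation}
By Lemma \ref{adm}(c), the pair $(G,G)$ does not satisfy (II). It remains to exclude (I).

\medskip
We first claim that multiplication by the three coordinates,
\[\Ext^1(G,G(k))\longrightarrow\Ext^1(G,G(k+1))^3,\]
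is injective for $k\le-4$. By the Euler sequence, its kernel is a quotient of $\Hom(G,G\otimes\mathcal{T}_{\PP^2}(k))$. By the sequence $0\to\mathcal{T}_{\PP^2}(k)\to\OO(k+2)^3\to\OO(k+3)\to0$, this group lies between $\Hom(G,G(k+3)[-1])$ and $\Hom(G,G(k+2))^3$. Both vanish by Lemma \ref{van}, which proves the claim.

\medskip
Suppose that $G$ has a generator $\iota\colon\OO(-\gamma)\to G$ and a syzygy $\pi\colon G\to\OO(-\kappa)[1]$ with $\kappa\ge\gamma+3$. Their composite, suitably twisted, is a class $\theta\in\Ext^1(G,G(\gamma-\kappa))$. It is represented by a matrix whose only nonzero entry is $1$. By minimality, a null-homotopic matrix has no nonzero constant entry. So $\theta\ne0$ by \eqref{eq:ext}.

By the claim, there is a form $f$ of degree $\kappa-\gamma-3$ with $f\theta\ne0$ in $\Ext^1(G,G(-3))$. This class is the composite of $\pi$ with a twist of the section $u=f\iota\in H^0(G(\kappa-3))$. By Serre duality, there is $\eta\in\Ext^1(G,G)$ such that $u\circ\pi\circ\eta$ has nonzero trace. The trace is cyclic up to sign, so $\eta\circ u\ne0$ in $H^1(G(\kappa-3))$. Since $a\le\kappa-3\le b$, this contradicts \eqref{eq:petri}.
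\end{proof}

\subsection{Gluing Gaeta objects}

\begin{prop}\label{order}
If $F,Q\in\cP_W$ are Gaeta and $\lambda(F)\ge\lambda(Q)$, then $(F,Q)$ is compatible.
\end{prop}

\begin{proof}
For $E\in\cP_W$ we have $\ch^{-c}(E)=(\rk E,\delta(E),\frac12\rho^2\rk E)$. Riemann--Roch gives
\begin{align*}
\frac{2\chi(E(j))}{\delta(E)}&=2y+\lambda(E)\left(y^2+\rho^2-\tfrac14\right),& y&=j+\tfrac32-c,\\
\frac{\chi(E\otimes\Omega(j))}{\delta(E)}&=2y+\lambda(E)\left(y^2+\rho^2-1\right),& y&=j-c.
\end{align*}
If $\rho\ge1$, both are nondecreasing in $\lambda$. So for $V=\OO(j)$ or $V=\Omega(j)$,
\begin{equation}\label{eq:mono}
\rho\ge1\ \text{ and }\ \chi(Q\otimes V)>0\quad\Longrightarrow\quad\chi(F\otimes V)>0.
\end{equation}

Suppose that (I) occurs, with $\gamma$ minimal and $\kappa$ maximal. Then $\rho\ge\frac32$. The degrees of $Q$ lie in $\{\gamma,\gamma+1,\gamma+2\}$, so $\chi(Q(\gamma))$ is the number of generators of degree $\gamma$ and is positive. The generators of $F$ have degree at least $\kappa-2>\gamma$, so $H^0(F(\gamma))=0$. Moreover $H^2(F(\gamma))^*=\Hom(F,\OO(-\gamma-3))=0$, because $F$ and $\OO(-\gamma-3)[1]$ both lie in $\cA_s$ for $s$ slightly less than $-a$. Hence $\chi(F(\gamma))\le0$, contrary to \eqref{eq:mono}.

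Suppose that (II) occurs in degree $j$. By Lemma \ref{deg} we have $a<j<b$, the object $F$ has a syzygy of degree $>j$, and $Q$ has a generator of degree $<j$. Thus $\rho\ge1$. The degrees of $Q$ lie in $\{j-1,j,j+1\}$ or in $\{j-2,j-1,j\}$. Since $\chi(\Omega(k))=k^2-1$, we get
\[\chi(Q\otimes\Omega(j))=\#\{\text{syzygies of degree }j\}+3\,\#\{\text{generators of degree }j-2\}>0.\]
In the same way,
\[\chi(F\otimes\Omega(j))=-\#\{\text{generators of degree }j\}-3\,\#\{\text{syzygies of degree }j+2\}<0.\]
This again contradicts \eqref{eq:mono}.
\end{proof}

\subsection{The strata}

\begin{proof}[Proof of Theorem \ref{main}]
(a) We have $\lambda(G_1)>\dots>\lambda(G_k)$. By Proposition \ref{order}, the pair $(G_h,G_i)$ is compatible for $h<i$. Assume inductively that the minimal complex of $F_{i-1}$ is block triangular with diagonal blocks $G_1,\dots,G_{i-1}$. Compatibility depends only on the degrees that occur, so $(F_{i-1},G_i)$ is compatible. Lemma \ref{adm}(a) gives the statement for $F_i$.

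\medskip
(b) We first show that the sheaves with Gaeta factors are dense in $\cS_\tau$. Let $U\in\cS_\tau$. Deform each $G_i$ over a base $T_i$ as in Proposition \ref{generic}. By openness, we may shrink $T_i$ so that all members are semistable just inside $W$.

Suppose that $F_{i-1}$ has been deformed over $T_1\times\dots\times T_{i-1}$. By Lemma \ref{van}, the groups $\Ext^l$ from a member of the family of $G_i$ to a member of the family of $F_{i-1}$ vanish for $l\ge2$. Hence the relative $\Ext^1$ commutes with base change. The base $T_1\times\dots\times T_i$ is affine, so the class defining $F_i$ extends over it, and its cone deforms $F_i$. In the end we obtain an irreducible family containing $U$. Being a Gieseker semistable sheaf is an open condition, so the general member lies in $\cS_\tau$ and has Gaeta factors.

Next, two Gaeta objects $G,G'\in\cP_W$ with the same character have the same Betti table. Indeed, $(G,G')$ and $(G',G)$ are both compatible by Proposition \ref{order}, so $G\oplus G'$ is Gaeta. Thus $G$ and $G'$ involve the same three consecutive line bundles, each on one side only, and these have linearly independent characters.

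So $\tau$ determines bundles $L_1^i$ and $L_0^i$, and the vector space
\[V_\tau=\bigoplus_{h\le i}\Hom(L_1^i,L_0^h)\]
of block triangular matrices. Let $V_\tau^\circ$ be the open subset where the diagonal blocks are semistable just inside $W$ and the total complex is a Gieseker semistable sheaf. By (a), the image of $V_\tau^\circ$ is exactly the set of sheaves in $\cS_\tau$ with Gaeta factors. This set is therefore irreducible and constructible, and we have seen that it is dense. This proves (b).

\medskip
(c) If $U$ is semistable along $W'$, apply Lemma \ref{king}. Otherwise $W'$ lies inside $W$. On the line $s=\mu-\sqrt{2\Delta}$, the difference $\nu_{s,t}(F_1)-\nu_{s,t}(U)$ is a nonzero affine function of $t^2$. It vanishes on $W$ and is nonpositive for $t\gg0$, so it is positive on $W'$. By \eqref{eq:omega} we get $\omega_{W'}(F_1)<0$, and $F_1$ is a subcomplex by (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
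The unstable locus is the union of the $\cS_\tau$ for the finitely many walls that strictly enclose $(s,t)$. Each wall has finitely many types. Indeed, the characters $v$ of the factors satisfy $\omega_W(v)=0$ and $\rho\,|\rk v|\le\delta(v)\le\delta(\xi)$, since $\ch_1^s(v)\ge0$ along $W$. So each component is the closure of the image of some $V_\tau^\circ$.
\end{proof}

\section{Proof of Theorem \ref{hilb}, Part (a)}\label{sec:small}

\noindent
We show that a stable destabilizing object of $\II_Z$ is compatible with its quotient when $n\le31$ or $n=33$. This needs two estimates.

\subsection{Two estimates}
The first says that only a large object can have a syzygy far from the center of the wall.

\begin{lem}\label{size}
Let $E\in\cP_W$. If $E$ has a syzygy of degree $\kappa$, then $\delta(E)-\rho\rk(E)\ge2(\kappa-c)$. If $E$ has a generator of degree $\gamma$, then $\delta(E)+\rho\rk(E)\ge2(c-\gamma)$.
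\end{lem}

\begin{proof}
The second statement is dual to the first, by fact (3). For the first, take $(s,t)\in W$ with $u:=s+\kappa>0$. Let $I\ne0$ be the image in $\cA_s$ of the map $E\to\OO(-\kappa)[1]$, and put $k=\ch_1^s(I)\le\ch_1^s(E)$. The cokernel has the form $G[1]$, where $G$ is torsion-free with all slopes $\le s$. We have $\ch(I)=\ch(G)-\ch(\OO(-\kappa))$.

If $G=0$, then $k=\kappa+s\ge2(\kappa-c)+(s+a)$, because $\kappa\le b$.

If $G\ne0$, then $\rk(I)\ge0$. The Bogomolov inequality for the Harder--Narasimhan factors of $G$ gives $\ch_2^s(G)\le\frac12\ch_1^s(G)^2=\frac12(u-k)^2$. Hence
\[\ch_2^s(I)-\tfrac{t^2}{2}\rk(I)\le\tfrac12k^2-uk.\]
For a nonzero object of $\cA_s$ with $k=0$ the left side is positive, so $k>0$. Since $E$ is semistable, $-c-s\le\nu_{s,t}(I)\le\frac12k-u$. That is, $k\ge2(\kappa-c)$.

Now let $s$ tend to $-a$. Then $\ch_1^s(E)$ tends to $\delta(E)-\rho\rk(E)$.
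\end{proof}

\noindent
The second estimate concerns a scheme $Y$ of length $m\ge1$. Let $h$ be the first difference of its Hilbert function, and let $\alpha$ be the least degree of a curve containing $Y$. Recall that $\sum h(d)=m$, that $h(d)=d+1$ for $0\le d<\alpha$, and that $h$ is nonincreasing from $\alpha-1$ on. If $\kappa'$ is the top degree of a syzygy of $\II_Y$, then $h(\kappa'-1)=0$, and $h(\kappa'-2)$ is the number of syzygies of that degree.

We say that $h$ has a \emph{plateau at level} $k>0$ if $h(d)=h(d+1)=k$ for some $d$. In that case, a theorem of Davis \cite{Da} (see also \cite{GLS}) gives a curve $D$ of degree $k$ such that $Y\cap D$ has length $\sum_d\min(h(d),k)$.

\begin{lem}\label{plateau}
Suppose that $\II_Y$ is simple in $\cP_{W'}$, where $W'$ has center $-c'$.
\begin{enumerate}
\item[(a)] If $h$ has a plateau at level $k$, then $c'>\frac k2+\frac1k\sum_d\min(h(d),k)$.
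\item[(b)] Suppose that $\II_Y$ has at least $p$ syzygies of top degree $\kappa'$, where $p\in\{1,2\}$. Put $N=\kappa'+p-1$. Then either $4(m+p-1)\ge N^2$, or there is an integer $k$ with
\[p\le k<\tfrac N2,\qquad m\ge k(N-k)-p+1,\qquad c'>N-\tfrac k2-\tfrac{p-1}{k}.\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $D$ be the curve given by Davis' theorem. Restriction to $D$ gives a sequence $0\to\II_{Y'}(-k)\to\II_Y\to\II_{Y\cap D/D}\to0$. Since $k\le\alpha<\kappa'$, Lemma \ref{deg} shows that $s<-k$ near the left end of $W'$. There the sequence is exact in $\cA_s$. The quotient has slope $-\frac k2-\frac1k|Y\cap D|-s$, and stability says that this exceeds $-c'-s$.

(b) Let $k$ be the lowest level of a plateau, with $k=\infty$ if there is none. We have $h(N-p-1)\ge p$, so $k\ge p$. From $\alpha-1$ on, $h$ decreases strictly wherever it is positive and less than $k$. Hence
\[h(d)\ge\min(d+1,\,N-1-d,\,k)\qquad\text{for }0\le d\le N-p-1.\]
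If $k<\frac N2$, the right side sums to $k(N-k)-p+1$, and (a) gives the second alternative.

If $k\ge\frac N2$, the right side sums to $\lfloor N^2/4\rfloor-p+1$. This is the first alternative when $N$ is even. Let $N$ be odd. Since $p\le h(N-p-1)\le N-p$, we have $N\ge2p+1$. So the right side has a plateau at level $\frac{N-1}{2}<k$ and cannot equal $h$. Therefore $m+p-1\ge\lfloor N^2/4\rfloor+1$.
\end{proof}

\subsection{Set-up}
Let $n\le33$ and $Z\in\PP^{2[n]}$, and let $W$ be the destabilizing wall of $\II_Z$. Then $ab=2n$ and $\delta(\II_Z)=c$. The object $\II_Z$ is not simple in $\cP_W$, so it has a simple proper subobject. Let $F$ be any such subobject, let $r\ge1$ be its rank, and let $Q$ be the quotient, of rank $1-r$.

We assume that $(F,Q)$ is not compatible, and prove that $n=32$. By Lemma \ref{adm}(a), this proves Theorem \ref{hilb}(a).

\medskip\noindent
Let $\kappa$ be the top degree of a syzygy of $F$, and let $\gamma$ be the least degree of a generator of $Q$. By Lemma \ref{deg}, both exist and $\kappa\ge\gamma+2$. We have $\kappa<b$, since otherwise the nonzero map $F\to\OO(-b)[1]$ between simple objects would be an isomorphism. Adding the inequalities of Lemma \ref{size} for $F$ and $Q$ gives
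\begin{equation}\label{eq:a}
a\ge2(\kappa-\gamma)+2(r-1)\rho.
\end{equation}
If $r=1$, then $F=\II_Y(-e)$ for a scheme $Y$ of length $m\ge1$, and $Q$ is a torsion sheaf of degree $e\ge1$. In that case we put $c'=c-e$ and $\kappa'=\kappa-e$. Then
\begin{equation}\label{eq:nm}
2m=c'^2-\rho^2=(a-e)(b-e),\qquad n=m+e\left(c'+\tfrac e2\right),\qquad c'>\sqrt{2m}.
\end{equation}

\subsection{The case $\kappa\ge\gamma+3$}
Here $\rho\ge\frac32$. If $r\ge2$, then \eqref{eq:a} gives $a\ge9$ and $b\ge12$, so $n\ge54$. Hence $r=1$, and Lemma \ref{size} reads
\begin{equation}\label{eq:I}
2a+b\ge2\kappa+e,\qquad a+b\le2\gamma+e.
\end{equation}
By \eqref{eq:a} we have $a\ge6$. So $6\le\gamma\le\kappa-3$ and $\kappa<b\le11$.

\medskip\noindent
Suppose that $a=6$. Then $\kappa=\gamma+3$ and both inequalities in \eqref{eq:I} are equalities, so $b=2\gamma+e-6$. The condition $\kappa<b\le11$ leaves $(\gamma,e)=(6,4)$, $(6,5)$ or $(7,3)$. These give
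\[(m,\kappa',c')=(6,5,4),\quad(3,4,\tfrac72),\quad(12,7,\tfrac{11}2).\]
In each case $4m<\kappa'^2$. So Lemma \ref{plateau}(b), with $p=1$, gives an integer $k<\frac{\kappa'}2$ with $c'>\kappa'-\frac k2$. In each case there is no such integer.

\medskip\noindent
Suppose that $a>6$. Then $\gamma=7$, $\kappa=10$ and $10<b<11$, so $a<6.6$. The second inequality of \eqref{eq:I} gives $e\ge3$. The first gives $20+e\le2a+b\le\frac{132}{b}+b<23.2$. Hence $e=3$ and $16.4<23-a\le a+b\le17$.

By \eqref{eq:nm}, the number $3(a+b)=2(n-m)+9$ is an odd integer, so $a+b=17$. But then $2n=a(17-a)>66$. So this case does not occur.

\subsection{The case $\kappa=\gamma+2$}
Now (II) occurs in some degree $j$. By Lemma \ref{deg}, $\kappa=j+1$ and $\gamma=j-1$. Put $\eps=j-c$. Then
\[w(j)=\rho^2-\eps^2>0,\qquad w(j\pm1)=w(j)-1\mp2\eps\ge0.\]

The row of a generator of $F$ of degree $j$ consists of linear forms, in the columns of degree $j+1$. After column operations, it has $p\le3$ nonzero entries. Removing this generator and these $p$ syzygies leaves a subcomplex, of weight $p\,w(j+1)-w(j)$. By Lemma \ref{king} this weight is nonnegative, so $p\ge1$. If $p=1$, the subcomplex is nonzero and proper, so its weight is positive because $F$ is simple.

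Dually, a syzygy of $Q$ of degree $j$ lies in a subcomplex $\OO(-j)\to\OO(-j+1)^q$ with $q\le3$, and $q\,w(j-1)\ge w(j)$. Altogether,
\begin{equation}\label{eq:pq}
w(j)\ge\tfrac32+3|\eps|,\qquad p\ge2\ \text{ if }\eps\ge-\tfrac12,\qquad q\ge2\ \text{ if }\eps<\tfrac12.
\end{equation}

\medskip\noindent
\textbf{Step 1: $r=1$.} Suppose that $r\ge2$. By \eqref{eq:a}, we have $66\ge ab\ge(4+2\rho)(4+4\rho)$, so $\rho<\frac32$. Then \eqref{eq:pq} gives $|\eps|<\frac14$, and the only integers in $[a,b]$ are $j-1,j,j+1$. Also $c^2=2n+\rho^2<69$, so $j\le8$.

For $E\in\cP_W$, let $x_E$ be the number of generators of degree $j-1$, and $y_E$ the number of syzygies of degree $j+1$. By Lemma \ref{deg}, all other generators and syzygies have degree $j$. The equation $\omega_W(E)=0$ and the definition of $\delta$ become
\[x_E-y_E-2\eps(x_E+y_E)=w(j)\rk(E),\qquad\delta(E)=x_E+y_E-\eps\rk(E).\]
Since $\delta(F)+\delta(Q)=c$, we get $j=x_F+y_F+x_Q+y_Q$. By \eqref{eq:pq}, $y_F\ge2$ and $x_Q\ge2$.

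If $\eps\ge0$, then $x_F-y_F\ge2w(j)\ge3$, so $x_F\ge5$. If $\eps<0$, then $y_Q-x_Q\ge w(j)>1$, so $y_Q\ge4$; moreover $x_F\ge1$, because $(1-2\eps)x_F=(1+2\eps)y_F+r\,w(j)>0$. In both cases $j\ge9$, a contradiction.

\medskip\noindent
\textbf{Step 2: the degree of $Q$.} We claim that
\begin{equation}\label{eq:theta}
\eps\ge\theta_e:=2-\frac e2-\frac1e.
\end{equation}
Since $\theta_e\le\frac12$, we may assume that $\eps<\frac12$, so that $q\ge2$.

Let $f(d)$ be the number of generators of $Q$ of degree $\le d$, minus the number of its syzygies of degree $\le d$. The matrix of $Q$ is injective, so $f\ge0$. We have $f(d)=0$ for $d<j-1$, and $f(j-1)\ge2$. Moreover,
\[\sum f(d)=e,\qquad\sum\left(d+\tfrac12\right)f(d)=ec.\]
If $f(d_0)=0$, the generators and syzygies of degree $\le d_0$ form a subcomplex of weight $2\sum_{d<d_0}(d+\frac12-c)f(d)$. This is negative if $f$ is nonzero somewhere on each side of $d_0$. So by Lemma \ref{king}, the support of $f$ is an interval. Hence $c$ is at most its value for $f=(2,1,\dots,1)$, which is $j-1+\frac{1+(e-1)^2}{2e}$. This is \eqref{eq:theta}. In particular,
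\begin{equation}\label{eq:e}
e\ge3\text{ if }\eps<\tfrac12,\quad e\ge4\text{ if }\eps<\tfrac16,\quad e\ge5\text{ if }\eps<-\tfrac14,\quad e\ge7\text{ if }\eps<-\tfrac76.
\end{equation}

\medskip\noindent
\textbf{Step 3: counting points.} Put $i=j-e\ge1$. Then $\kappa'=i+1$, so $m\ge i$. Also $c'=i-\eps$, so \eqref{eq:nm} and \eqref{eq:pq} give
\begin{equation}\label{eq:m}
2m\le i^2-2\eps i-\tfrac32-3|\eps|.
\end{equation}
We bound $n$ from below by \eqref{eq:nm} and \eqref{eq:e}.

\medskip\noindent
First let $\eps<-\frac12$. The value $i=1$ contradicts \eqref{eq:m}. If $i=2$, then \eqref{eq:m} gives $\eps\le-\frac32$, so $e\ge7$ and $n>49$. If $i\ge3$, then $n>3+5(\frac72+\frac52)=33$.

\medskip\noindent
So $\eps\ge-\frac12$, and Lemma \ref{plateau}(b) applies with $p=2$ and $N=i+2$. In its second alternative, $\eps<\frac k2+\frac1k-2$ and $m\ge k(k+1)-1$. Thus $k\ge3$, and the following cases remain.
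\begin{itemize}
\item If $k=3$, then $m\ge11$ and $e\ge4$.
\item If $k=4$, then $m\ge19$ and $e\ge3$.
\item If $k\ge5$, then $m\ge29$.
\end{itemize}
In each of them, $n>m+e(\sqrt{2m}+\frac e2)>37$.

\medskip\noindent
Hence the first alternative holds: $m\ge\frac14i^2+i$. With \eqref{eq:m}, this gives
\begin{equation}\label{eq:i}
i^2-4(1+\eps)i-3-6|\eps|\ge0.
\end{equation}
\begin{itemize}
\item Let $-\frac12\le\eps<\frac16$. Then \eqref{eq:i} gives $i\ge4$. If $i=4$, it gives $\eps\le-\frac3{10}$, so $e\ge5$, $m\ge8$ and $n>40$. If $i\ge5$, then $e\ge4$, $m\ge12$ and $n>39$.
\item Let $\frac16\le\eps<\frac12$. Then $i\ge6$, so $e\ge3$, $m\ge15$ and $n>35$.
\item Let $\eps\ge\frac12$. Then $i\ge7$. If $i=7$, then $m\ge20$, while \eqref{eq:m} gives $2m\le39$. If $i\ge9$, then $m\ge30$ and $n>37$. If $i=8$ and $e\ge2$, then $m\ge24$ and $n>39$.
\end{itemize}
We are left with $i=8$, $e=1$, $m\ge24$ and $\eps\ge\frac12$. By \eqref{eq:nm}, $\eps\in\frac12+\mathbb{Z}$, and \eqref{eq:i} gives $\eps<1$. So $\eps=\frac12$, $c'=\frac{15}2$ and $n=m+8$.

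\medskip\noindent
It remains to exclude $m=25$. In that case $\rho=\frac52$ and $a=6$, so $\OO(-6)\in\cP_W$. Since $F=\II_Y(-1)$ is simple, $Y$ lies on no quintic. Therefore $h=(1,2,3,4,5,6,h(6),h(7))$, with $h(6)\ge h(7)\ge2$ and $h(6)+h(7)=4$. This is a plateau at level $2$, and Lemma \ref{plateau}(a) gives $c'>1+\frac{15}2$, a contradiction.

Thus $m=24$ and $n=32$. This completes the proof of Theorem \ref{hilb}(a).\qed

\section{Explicit examples}\label{sec:ex}

\noindent
This section proves Parts (b) and (c) of Theorem \ref{hilb}. All the examples are extensions of two simple objects.

\begin{lem}\label{mech}
Let $F$ and $Q$ be non-isomorphic simple objects of $\cP_W$. Suppose that a nonzero class $\eta\in\Ext^1(Q,F)$ defines a torsion-free Gieseker stable sheaf $U$. Then $W$ is the destabilizing wall of $U$, and $F$ is its only destabilizing object. If $\eta_{\OO(j)}\ne0$ or $\eta_{\Omega(j)}\ne0$ for some $j$, then $U$ is not $F$-admissible.
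\end{lem}

\begin{proof}
The sheaf $U$ is semistable but not stable along $W$, so $W$ is its destabilizing wall. A non-split extension of two simple objects has only one nonzero proper subobject. An $F$-admissible structure on $U$ gives a nonzero map $F\to U$. This map is a multiple of the inclusion, because $\Hom(F,Q)=0$. Now apply Lemma \ref{adm}(b).
\end{proof}

\noindent
Our quotients are line bundles on a smooth plane curve $C$ of degree $e$. For $x\in C$ and $j\in\mathbb{Z}$, put
\[Q_j^-=\OO_C(-x)(2-j),\qquad Q_j^+=\OO_C(x)(e-2-j),\qquad\rho_e=\left|\tfrac e2-\tfrac1e\right|.\]
The numerical walls of $Q_j^\pm$ have $c=j\pm\theta_e$, with $\theta_e$ as in \eqref{eq:theta}. The values we need are
\[(\theta_e,\rho_e)=(\tfrac12,\tfrac12),\ (\tfrac16,\tfrac76),\ (-\tfrac14,\tfrac74),\ (-\tfrac7{10},\tfrac{23}{10})\qquad\text{for }e=1,3,4,5.\]

\begin{lem}\label{blocks}
\begin{enumerate}
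\item[(a)] The ideal sheaf of $\ell\ge0$ collinear points is semistable on its numerical walls with $c\ge\ell+\frac12$.
\item[(b)] The sheaves $Q_j^\pm$ are semistable on their numerical walls with $\rho\ge\rho_e$, and stable if $\rho>\rho_e$. The sheaf $Q_j^-$ has a syzygy of degree $j$, and $Q_j^+$ has a generator of degree $j$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:convex}, it suffices to prove semistability on the smallest wall in each range. For a line $L$, the sheaf $\OO_L(-d)$ is an extension of $\OO(-d-1)[1]$ by $\OO(-d)$ on the wall with $\rho=\frac12$. This proves (b) for $e=1$.

Part (a) is clear for $\ell=0$. For $\ell\ge1$, the ideal sheaf is an extension of $\OO_L(-\ell)$ by $\OO(-1)$ on the wall with $(a,b)=(1,2\ell)$.

For $e\ge2$ there is a triangle $\II_x(2-j)\to Q_j^-\to\OO(2-j-e)[1]$. On the wall of radius $\rho_e$ we have $b=j-2+e$ and $c-(j-2)=\frac e2+\frac1e\ge\frac32$. So both outer terms lie in $\cP_W$, by (a). The minimal complex of $Q_j^-$ is
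\[\OO(-j)\oplus\OO(2-j-e)\longrightarrow\OO(1-j)^2.\]
Finally, $Q_j^+=R\mathcal{H}om(Q_{-j}^-,\OO)[1]$, so the statements for $Q_j^+$ follow from fact (3).
\end{proof}

\noindent
If $Q$ is a line bundle on $C$, and $F$ is torsion-free and locally free along $C$, then
\begin{equation}\label{eq:sections}
\Ext^1(Q,F)=H^0\big(C,F(e)|_C\otimes Q^{-1}\big).
\end{equation}
If $F=\II_Y(-e)$ with $Y\cap C=\emptyset$, the extension defined by a nonzero section of $Q^{-1}$ is the ideal sheaf of the union of $Y$ and the divisor of the section. In all cases below, $Q^{-1}$ has degree at least twice the genus of $C$, so its general divisor is reduced.

\subsection*{Hilbert schemes with $n=32$ or $n\ge34$, $n\ne36$}
Fix integers $(e,k,i,\ell)$. Let $D$ be a smooth curve of degree $k$, and let $Y_0\subset D$ be a general divisor with $\OO_D(-Y_0)\cong Q_i^+$. Let $Y_1$ be a set of $\ell$ collinear points off $D$. Then $Y=Y_0\cup Y_1$ has length $m=k(i+2-k)-1+\ell$, and
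\begin{equation}\label{eq:Y}
0\longrightarrow\II_{Y_1}(-k)\longrightarrow\II_Y\longrightarrow Q_i^+\longrightarrow0.
\end{equation}
Let $W_0$ be the numerical wall of $\II_Y$ with $c_0=i+\theta_k$. Its radius satisfies $\rho_0^2=(c_0-k)^2-2\ell$. Assume that
\begin{equation}\label{eq:C1}
c_0-k\ge\ell+\tfrac12,\qquad\rho_0^2\ge\rho_k^2.
\end{equation}
By Lemma \ref{blocks}, both ends of \eqref{eq:Y} lie in $\cP_{W_0}$, and hence so does $\II_Y$. Moreover $\ell\le i-k$, so $H^1(\II_{Y_1}(i-k))=0$. Thus every section of $Q_i^+(i)$ lifts to $\II_Y(i)$. Since $Q_i^+$ has a minimal generator of degree $i$, so does $\II_Y$.

\medskip\noindent
Now let $C$ be a smooth curve of degree $e$ disjoint from $Y$. Put $j=i+e$, $F=\II_Y(-e)$ and $Q=Q_j^-$ on $C$. Let $W$ be the numerical wall of $F$ with $c=j-\theta_e$. Its radius satisfies $\rho^2=(i-\theta_e)^2-2m$. Assume that
\begin{equation}\label{eq:C2}
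\theta_e+\theta_k<0,\qquad\rho^2>\rho_e^2.
\end{equation}
The first inequality says that $c-e>c_0$. So $F$ is simple in $\cP_W$ by \eqref{eq:convex}, and $\rho>\rho_0$. The second makes $Q$ simple.

The sheaf $F$ has a generator of degree $j$, and $Q$ has a syzygy of degree $j$. By Lemmas \ref{adm}(c) and \ref{mech}, the general extension is the ideal sheaf of a reduced scheme as in Theorem \ref{hilb}(b). Its length is $n=m+e(j-2)+1$.

\medskip\noindent
Conditions \eqref{eq:C1} and \eqref{eq:C2} hold for the following parameters.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
(e,k)&(i,\ell)&\rho_0^2&n\\ \hline
(1,5)&(8,0);\ \text{ or }\ i\ge9,\ \ell\le1&(i-\frac{57}{10})^2-2\ell&6i-16+\ell\\
(5,1)&(3,0),\,(3,1);\ \text{ or }\ i\ge4,\ \ell\le i-1&(i-\frac12)^2-2\ell&6i+16+\ell\\
(3,4)&(6,0)&\frac{49}{16}&37
\end{array}
\]
In the first and third rows, $\rho>\rho_0\ge\rho_k>\rho_e$. In the second row, $\rho^2>\rho_5^2$ is the inequality $i^2-\frac35i-\frac{24}5>2\ell$, which holds in the stated range.

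The first row gives $n=32,38,39,44,45,51$; the case $n=32$ is the example in the Introduction. The second gives $n=34,35$, the ranges $40\le n\le43$ and $46\le n\le50$, and all $n\ge52$. With the third row, only $n=36$ is missing.

\subsection*{The Hilbert scheme of $36$ points}
Let $Y$ be a reduced complete intersection of two cubics. Then $\II_Y$ is an extension of $\OO(-6)[1]$ by $\OO(-3)^2$, so it is semistable on the wall with center $-\frac92$.

Let $C=\{f=0\}$ be a smooth quartic disjoint from $Y$. Put $F=\II_Y(-4)$ and $Q=Q_9^+=\OO_C(x)(-7)$. The numerical wall $W$ of $F$ with $c=\frac{35}4$ has $c-4>\frac92$ and $\rho^2=\frac{73}{16}>\rho_4^2$. So $F$ and $Q$ are simple in $\cP_W$.

Let $g$ be a general septic through $x$. Let $Z$ be the union of $Y$ and the other $27$ zeros of $g$ on $C$. Then $\II_Z$ is an extension of $Q$ by $F$, and $g|_C$ is a section of $Q(7)$. This section lifts to $\II_Z(7)$ if and only if $g+fA$ vanishes on $Y$ for some cubic $A$.

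The restrictions of the forms $fA$ to $Y$ span a space of dimension $8$. On the other hand, $\II_Y$ is $5$-regular, so the septics through $x$ take arbitrary values on the nine points of $Y$. Hence the section does not lift, and $\eta_{\OO(7)}\ne0$. By Lemma \ref{mech}, this completes the proof of Theorem \ref{hilb}(b).\qed

\subsection*{Higher rank}
Fix a rank $r\ge2$ and a degree $d$. Let $G$ be a slope stable sheaf of rank $r$ and degree $d-6$. By taking kernels of maps to points, we can put $\chi(G)$ in any residue class modulo $6$. Choose a line $L$ and a smooth quintic $C$ along which $G$ is locally free. For $j\gg0$, take general extensions
\[0\to G\to F\to\OO_L(-j)\to0,\qquad0\to F\to U\to Q_j^-\to0,\]
with $Q_j^-$ on $C$. By \eqref{eq:sections}, they are given by general sections of very positive bundles of rank $r$ on $L$ and on $C$. These sections vanish nowhere, so $F$ and $U$ are torsion-free and locally free along $L\cup C$. The sheaf $U$ has degree $d$ and $\chi(U)=\chi(G)-6j+5$. So we reach all sufficiently large discriminants.

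\medskip\noindent
We claim that $F$ and $U$ are slope stable. Let $E$ be one of them, and suppose that $E'\subset E$ is a saturated subsheaf of smaller positive rank with $\mu(E')\ge\mu(E)$. Then $G'=E'\cap G$ is saturated in $G$, and $c_1(G')\ge c_1(E')-6$. By Grothendieck's lemma \cite[Lemma 1.7.9]{HuL}, $G'$ belongs to a bounded family that does not depend on $j$.

Since $\mu(G')<\mu(G)<\mu(E)$, the quotient $E'/G'$ is nonzero at the generic point of $L$ or of $C$. At that point, the section defining the corresponding extension lies in the restriction of $G'$. For fixed $G'$, such sections form a linear subspace. Its codimension tends to infinity with $j$, because $\rk G'<r$. This is uniform in $G'$ and in $F$, since $G|_C\subset F|_C$ has colength $5$. So a general section lies in none of these subspaces, which proves the claim.

\medskip\noindent
For $j\gg0$, both $G$ and $\OO_L(-j)$ are semistable on the numerical wall of $G$ with $c=j+\frac12$. Hence so is $F$. By \eqref{eq:convex}, $F$ is simple on its numerical wall with $c=j+\frac7{10}$. This wall has large radius, so $Q_j^-$ is simple on it as well. Finally $H^1(G(j))=0$, so $F$ has a generator of degree $j$. Lemmas \ref{adm}(c) and \ref{mech} now prove Theorem \ref{hilb}(c).\qed

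\end{document}
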